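\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE An elementary convex counterexample to the\\[2mm]
gradient conjecture at zero and at infinity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract.}
We give a short proof of a theorem of Daniilidis, Haddou and Ley: there are convex
$\mathcal C^k$ functions on the plane, real analytic away from their minimizer and satisfying the
{\L}ojasiewicz inequality, whose gradient orbits spiral both around the minimizer and at infinity.
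Our example is a small perturbation of $\|z\|^p$, given by a one-line formula. One of its orbits
is a logarithmic spiral. The other orbits cannot cross it, so they spiral as well.

\bigskip

\noindent\textbf{Key words.} Gradient conjecture, {\L}ojasiewicz inequality, convex function,
logarithmic spiral.

\section{Introduction}

{\L}ojasiewicz~\cite{loj63} proved that, near any critical point $a$, a real analytic function $f$
obeys an estimate of the form
\begin{equation}\label{eq:loja}
\|\nabla f(z)\|\ \geq\ c\,|f(z)-f(a)|^{\vartheta},\qquad c>0,\quad \vartheta\in(0,1).
\end{equation}
It follows that the bounded gradient orbits of $f$ converge. Thom~\cite{thom89} conjectured that
an orbit $\gamma$ tending to $a$ does so from a definite direction, that is, that the secants
$(\gamma-a)/\|\gamma-a\|$ have a limit. This \emph{gradient conjecture} was proved by Kurdyka,
Mostowski and Parusi\'nski~\cite{kmp00}.\smallskip

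Analyticity can be replaced by tameness. Kurdyka~\cite{kurdyka98} extended \eqref{eq:loja}, in a
modified form, to functions definable in an o-minimal structure, and the conjecture was
established in~\cite{kp06} for planar definable functions and for polynomially bounded structures.
Grandjean~\cite{grandjean07} obtained the analogous statement \emph{at infinity}, the convergence of
$\gamma/\|\gamma\|$ along unbounded orbits, for semialgebraic functions. A recent preprint of Do,
Jentzen and Kuckuck~\cite{djk26} covers both statements for all definable $\mathcal C^1$
functions.\smallskip

Convexity is no such substitute, as the examples in \cite[\S7.2]{dls10} and \cite{bp22} show.
Daniilidis, Haddou and Ley~\cite{dhl22} proved that both statements fail even for convex functions
satisfying~\eqref{eq:loja}. They foliate the punctured plane by rotating ellipses, make the
associated function convex through the de~Finetti--Crouzeix criterion, and estimate its derivatives
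through the inverse of the parametrization. Spiraling is then deduced from the sign of a mean
rotation rate, an integral which they evaluate numerically.\smallskip

This note gives a new proof of their theorem, using only calculus and the basic existence and
uniqueness theory for differential equations. We write $\OO=(0,0)$ and denote by $(r,\theta)$ the
polar coordinates of $z\in\R^2\setminus\{\OO\}$.

\begin{theorem}[{main result, \cite[Theorem~1.1]{dhl22}}]\label{thm-main}
Given $k\in\N$, one can find a convex function $f\in\mathcal C^k(\R^2)$, whose only minimizer is
$\OO$, with the following properties.
\begin{itemize}
\item[\rm(i)] Away from $\OO$, the function $f$ is real analytic.
\item[\rm(ii)] Inequality \eqref{eq:loja} holds with $a=\OO$, for all $z\in\R^2$.
\item[\rm(iii)] Each gradient orbit $\gamma$ is defined on an interval $(-\infty,T)$ with
$T<+\infty$, and winds infinitely many times at both ends:
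\[
\lim_{t\to-\infty}\big(r(t),\theta(t)\big)=(0,-\infty),\qquad
\lim_{t\to T}\big(r(t),\theta(t)\big)=(+\infty,+\infty).
\]
\end{itemize}
\end{theorem}

\noindent Here a gradient orbit is a maximal solution of $\gamma'=\nabla f(\gamma)$ with
$\gamma(0)\neq\OO$. We put $r(t)=\|\gamma(t)\|$, and $\theta(t)$ is a continuous determination of
the polar angle of $\gamma(t)$.\smallskip

The strategy is as follows. In Section~\ref{sec:def} we write down a perturbation $f$ of $r^p$
which is homogeneous under a group of dilations combined with rotations. In Section~\ref{sec:reg}
this symmetry reduces smoothness and convexity to the unit circle, where compactness settles them.
In Section~\ref{sec:traj} we show that a logarithmic spiral is an orbit and acts as a barrier for
all the others, so that no rotation rate has to be computed.\smallskip

Two ingredients have precedents. The device of tuning the amplitude of a term
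$\sin(\theta-\psi(r))$, so that the curve $\theta=\psi(r)$ becomes an orbit, comes from the
``Mexican hat'' of Absil, Mahony and Andrews~\cite{ama05}; see also the earlier spiral examples
in~\cite{curry44,pdm82}. Gruen~\cite{gruen24} used this device to violate the gradient conjecture
with a nonconvex function that is flat at the origin. The symmetry is present in the foliation
of~\cite{dhl22}, although the proofs there do not proceed from it. What we add is that, for a slowly
turning logarithmic spiral, the required amplitude is a small constant, and so convexity
survives. Logarithmic spirals had been suggested as possible orbits of convex functions
in~\cite{dl19}.

\section{Construction of a self-similar function on $\R^2$}\label{sec:def}

Fix an integer $p\geq3$. For $0\le\eps\le\frac1{2p}$, set $f(\OO)=0$ and
\begin{equation}\label{eq:f}
f(z)=r^p\,\big(1+\eps^2+p\,\eps\sin u\big),\qquad\text{where}\quad u=\theta-\eps\log r .
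\end{equation}
The formula is $2\pi$-periodic in $\theta$, and $r$, $\theta$ are locally analytic functions of
$z\ne\OO$. Hence $f$ is well defined, and it is real analytic in $(\eps,z)$ for $z\neq\OO$. Since
$p\eps\le\frac12$, we have
\begin{equation}\label{eq:bounds}
\tfrac12\,r^p\ \le\ f(z)\ \le\ 2\,r^p .
\end{equation}
In particular, $\OO$ is the only minimizer of $f$.

\begin{lemma}[Reduction to the unit circle]\label{lem-sym}
Let $z\neq\OO$, let $R$ be the rotation by the angle $\eps\log\|z\|$, and let $w$ be the unit vector
such that $z=\|z\|Rw$. For all $j\geq0$ and $v_1,\dots,v_j\in\R^2$,
\begin{equation}\label{eq:sym}
D^jf(z)[Rv_1,\dots,Rv_j]=\|z\|^{p-j}\,D^jf(w)[v_1,\dots,v_j].
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\|z\|$. The linear map $\lambda R$ sends $(r,\theta)$ to
$(\lambda r,\theta+\eps\log\lambda)$, so it leaves $u$ unchanged. Thus
$f(\lambda Ry)=\lambda^pf(y)$ for all $y$. Differentiate this identity $j$ times at $y=w$.
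\end{proof}

\section{Regularity and convexity of the function}\label{sec:reg}

\begin{lemma}[Smoothness]\label{lem-smooth}
The function $f$ belongs to $\mathcal C^{p-1}(\R^2)$, and $D^jf(\OO)=0$ for $j\le p-1$.
\end{lemma}

\begin{proof}
Each $D^jf$ is bounded on the unit circle, so \eqref{eq:sym} gives
$\|D^jf(z)\|\le C_j\|z\|^{p-j}$ for $z\ne\OO$. If $j\le p-2$ and $D^jf(\OO)=0$, this bound shows
that $D^{j+1}f(\OO)$ exists and is zero. By induction, starting from $f(\OO)=0$, all derivatives of
order at most $p-1$ exist and vanish at $\OO$. The same bound shows that they are continuous there.
\end{proof}

\begin{lemma}[Convexity]\label{lem-convex}
For all sufficiently small $\eps>0$, the function $f$ is convex.
\end{lemma}

\begin{proof}
For $\eps=0$ we have $f=r^p$, whose Hessian at any unit vector has eigenvalues $p(p-1)$ and $p$.
The Hessian is continuous in $(\eps,z)$ for $z\ne\OO$, and the unit circle is compact. So for small
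$\eps$ the Hessian is still positive definite on that circle. By \eqref{eq:sym} with $j=2$, it is
then positive definite at every $z\ne\OO$. Since $f\in\mathcal C^2(\R^2)$ and $D^2f(\OO)=0$, the
function $f$ is convex.
\end{proof}

From now on we fix such an $\eps>0$. Convexity gives
$\langle\nabla f(z),z\rangle\ge f(z)-f(\OO)$, that is,
\begin{equation}\label{eq:radial}
\partial_rf\ \geq\ f/r\qquad\text{on }\R^2\setminus\{\OO\}.
\end{equation}

\begin{lemma}[{\L}ojasiewicz inequality]\label{lem-loja}
We have $\|\nabla f\|\ge 2^{-1/p}f^{\,1-1/p}$ on $\R^2$.
\end{lemma}

\begin{proof}
Both sides vanish at $\OO$. Elsewhere $\|\nabla f\|\geq f/r$ by \eqref{eq:radial}, and
$r\le(2f)^{1/p}$ by \eqref{eq:bounds}.
\end{proof}

\section{Spiraling gradient trajectories}\label{sec:traj}

Let $\gamma:(S,T)\to\R^2$ be a gradient orbit. As $\nabla f$ is $\mathcal C^1$ and vanishes at
$\OO$, uniqueness of solutions shows that $\gamma$ never meets $\OO$. In polar coordinates its
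equation reads
\begin{equation}\label{eq:polar}
\left\{
\begin{array}{l}
r'=\partial_rf=p\,r^{p-1}\big(1+\eps^2+p\,\eps\sin u-\eps^2\cos u\big),\medskip\\
\theta'=r^{-2}\,\partial_\theta f=p\,\eps\,r^{p-2}\cos u .
\end{array}\right.
\end{equation}

\begin{lemma}[Radial behavior of the orbits]\label{lem-radial}
We have $S=-\infty$ and $T<+\infty$. Moreover, $r(t)\to0$ as $t\to-\infty$, and
$r(t)\to+\infty$ as $t\to T$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial} and \eqref{eq:bounds}, $r'\ge\frac12r^{p-1}$. So $r$ increases, $\gamma$ is
bounded on $(S,0]$, and therefore $S=-\infty$. The same inequality gives
\[
\big(r^{2-p}\big)'\ \le\ -\tfrac12\,(p-2)\ <\ 0 .
\]
Hence $r^{2-p}\to+\infty$ as $t\to-\infty$, which means that $r\to0$. Since $r^{2-p}$ stays
positive, we also get $T\le\frac{2}{p-2}\,r(0)^{2-p}$. A maximal solution with $T<+\infty$ is
unbounded near $T$, so the increasing function $r$ tends to $+\infty$.
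\end{proof}

\begin{lemma}[Trapping by a logarithmic spiral]\label{lem-spiral}
For all $t<T$,
\begin{equation}\label{eq:trap}
\Big|\,\theta(t)-\theta(0)-\eps\log\frac{r(t)}{r(0)}\,\Big|\ <\ 2\pi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, the function $u(t)=\theta(t)-\eps\log r(t)$ satisfies
\[
u'=\theta'-\eps\,\frac{r'}{r}
=-p\,\eps\,r(t)^{p-2}\,\Big[(1+\eps^2)(1-\cos u)+p\,\eps\sin u\Big].
\]
Regard this as a scalar equation for $u$, with $r(t)$ given. Its right-hand side is $\mathcal C^1$
in $(t,u)$, and the constants $2\pi n$, $n\in\Z$, are solutions. (They describe the spiral
$\theta=\eps\log r$.) By uniqueness, $u$ either equals one of these constants or stays strictly
between two consecutive ones. In both cases $|u(t)-u(0)|<2\pi$, which is \eqref{eq:trap}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Take $p=\max\{k+1,3\}$, and let $f$ be given by \eqref{eq:f} with $\eps>0$ as in
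Lemma~\ref{lem-convex}. Then $f$ is convex, and it is of class $\mathcal C^k$ by
Lemma~\ref{lem-smooth}. We saw in Section~\ref{sec:def} that $\OO$ is its only minimizer and that
(i) holds. Lemma~\ref{lem-loja} gives (ii), with $\vartheta=1-1/p$. By Lemma~\ref{lem-radial},
each orbit is defined on some $(-\infty,T)$ with $T<+\infty$, and $\log r(t)$ runs from $-\infty$
to $+\infty$. By Lemma~\ref{lem-spiral}, so does $\theta(t)$. This proves (iii).\hfill$\square$

\bigskip

We end with two complements, which are not needed for the theorem.

\begin{remark}[An explicit parameter]
One may take $\eps=\frac1{10p}$. Write $f=r^pG(u)$. In the orthonormal polar frame, the Hessian of
$f$ is $r^{p-2}$ times
\[
\begin{pmatrix}
p(p-1)G-(2p-1)\eps G'+\eps^2G'' & \ (p-1)G'-\eps G''\\[1mm]
(p-1)G'-\eps G'' & \ pG-\eps G'+G''
\end{pmatrix}.
\]
Here $G\ge\frac9{10}$ and $|G'|,|G''|\le\frac1{10}$. So both diagonal entries exceed $p/2$, while
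the other two are at most $p/10$ in absolute value. The matrix is therefore positive definite.
\end{remark}

\begin{remark}[Finite smoothness is necessary]
Neither our function nor that of \cite{dhl22} is $\mathcal C^\infty$. The classical argument for
planar analytic gradients (see \cite[\S2]{gs13}) can be adapted to show that this is unavoidable.
Let $f\in\mathcal C^\infty(\R^2)$ be convex, with only minimizer $\OO$ and $f(\OO)=0$, and assume
\eqref{eq:loja} at $\OO$. Let $\gamma$ be an orbit tending to $\OO$ as $t\to-\infty$. We claim that
$\theta(t)$ remains bounded as $t\to-\infty$.

Suppose first that the smooth function $\partial_\theta f=x\,\partial_yf-y\,\partial_xf$ has a
nonzero Taylor series at $\OO$. Then $\partial_\theta f=r^m(h(\theta)+O(r))$ for some $m$ and some
$h\not\equiv0$ of mean zero. Thus $h$ takes both signs. Near $\OO$, one ray can be crossed only
counterclockwise and another only clockwise, and the claim follows.

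Otherwise $\partial_\theta f=O(r^m)$ for every $m$. Along $\gamma$ near $\OO$, \eqref{eq:loja}
gives $r'\le\|\nabla f\|\le C\,(f^{1-\vartheta})'$ for a constant $C$, so $r\le Cf^{1-\vartheta}$. By
\eqref{eq:radial}, $\partial_rf$ is then bounded below along $\gamma$ by a positive multiple of a
power of $r$. Hence $d\theta/dr=\partial_\theta f/(r^2\partial_rf)$ is bounded near $r=0$, and the
claim follows again.
\end{remark}

\end{document}
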